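# Internal Modes of Kinks in an Integrable Sine-Gordon System and Non-Integrability of Highly Dispersive Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hypothesis that an internal mode of a soliton implies non-integrability is disproved. A real Lorentz-invariant extension of the sine-Gordon equation is constructed which has positive energy, global solutions, a Lax pair and infinitely many local conservation laws. The spectral problem for its kink is solved completely. The kink is spectrally stable and has internal modes with the frequencies $\pm\sqrt3/2$ inside the gap $(-1,1)$. Every small internal oscillation is continued to an exact time-periodic wobbling kink. Internal modes are also found for the solitons of the Boussinesq and Sawada–Kotera equations. Finally, non-integrability of the Kosevich–Kovalev equation and of two regularized dispersive sine-Gordon equations is proved without the hypothesis, for every positive dispersion parameter and arbitrary anharmonicity.

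*Mathematics Subject Classification:* 35Q51; 37K10; 37K45

## 1 Introduction

The linear excitations of a soliton consist of zero modes, waves of the continuous spectrum and, possibly, localized oscillations called internal modes. The kink of the integrable sine-Gordon equation (SGE) has no internal mode. The kink of the non-integrable $\varphi^4$-equation has one, at $\sqrt3/2$ times the edge frequency of the continuum. Small non-integrable perturbations can also detach such modes from the continuum [3].

These facts led to the proposal that an internal mode is a sufficient condition of non-integrability [1, 2]. Charkina and Bogdan [1] used this criterion for sine-Gordon models with fourth-order dispersion.

In this paper we show that the criterion fails, even for the ordinary sine-Gordon kink regarded as a solution of a real relativistic system with positive energy. We also show that it fails for two classical scalar equations. The conclusions drawn from it in [1] therefore need another proof. We give one for the dispersive sine-Gordon models, including the parameter values left open there.

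## 2 Internal modes and the non-integrability criterion

An *internal mode* is an exponentially localized solution of the linearized equation which, in the rest frame of the soliton, is proportional to $e^{i\omega t}$ with real $\omega\ne0$. The statement in question is the following.

**Hypothesis [1, 2].** *An equation whose soliton has an internal mode is not integrable.*

Two kinds of known examples come close to contradicting it. First, in a system with an internal symmetry, passing to a rotating frame can give a zero mode any frequency. Such a mode is an artifact of the frame.

Second, localized oscillations occur in *complex* Toda theories. Hollowood [4] described breathing solitons of the $sl(n)$ theories with imaginary coupling. The complex Bullough–Dodd soliton [5] has a shape mode, and Fring [6] has recently studied selection rules for its radiation up to third order in the amplitude. In these theories the Hamiltonian is complex, so they leave open the case of real fields with positive energy, for which the criterion was designed.

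We use the following notion of integrability. Let $\partial_t\varrho+\partial_x\jmath=0$ be a local conservation law. Here $\varrho$ and $\jmath$ are smooth functions of the fields and finitely many derivatives, and the identity is a differential consequence of the equation. Evaluate the quadratic part of $\varrho$ at the vacuum on a sum of two linear waves,
$$\varepsilon_1e^{kx+i\omega t}+\varepsilon_2e^{-kx-i\omega t}.$$
For vector fields we give both waves the same fixed polarization. The coefficient $R(k,\omega)$ of $\varepsilon_1\varepsilon_2$ is the *symbol* of the law. We regard it as a function on the branch of the dispersion curve through $(k,\omega)=(0,1)$.

Following Zakharov and Schulman [7], we require an integrable equation to have infinitely many conservation laws with linearly independent symbols. Our example has a Lax pair as well.

Let $N=n_0+\mathbf n$ be a unit quaternion and $\mathbf q\in\mathbb R^3$ an imaginary quaternion. Put $\partial_\pm=\partial_t\pm\partial_x$ and consider
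$$\partial_-\mathbf q=-\mathbf n,\qquad \partial_+N=\tfrac14\,(3\mathbf qN+N\mathbf q).\tag{1}$$
In vector notation the second equation reads
$$\partial_+n_0=-\mathbf q\cdot\mathbf n,\qquad \partial_+\mathbf n=n_0\mathbf q+\tfrac12\,\mathbf q\times\mathbf n.\tag{2}$$

**Theorem 1.** *The system (1) has the following properties.*

*(a) It is Lorentz invariant, contains the SGE and conserves a positive energy. Its Cauchy problem is globally well-posed for $(\mathbf q,N-1)\in H^1$.*

*(b) It has a Lax pair and infinitely many local conservation laws with linearly independent symbols.*

*(c) The frequency spectrum of the static kink consists of the real half-lines $|\omega|\ge1$ and the isolated eigenfrequencies $0$ and $\pm\sqrt3/2$.*

*(d) Every internal oscillation is the leading term of a family of exact, exponentially localized, time-periodic solutions bifurcating from the kink.*

Parts (a) and (b) are proved in Section 3, part (c) in Section 4 and part (d) in Section 5.

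## 3 An integrable sine-Gordon system with positive energy

Without the vector product in (2), the system would be the vector SGE of Pohlmeyer and Rehren [8]. The additional term is suggested by the general scheme of non-abelian Toda equations [9], applied to a grading of $so(8)$ of order six that involves triality. The two standard positive-energy series of such equations [10] use gradings of orders one and two. The proofs below are direct and do not rely on this algebraic background.

### 3.1 Energy and the Cauchy problem

The system is invariant under rotations of $\mathbb R^3$ and under the boosts $\partial_\pm\to e^{\pm\phi}\partial_\pm$, $\mathbf q\to e^{\phi}\mathbf q$. The substitution
$$N=\cos u+\mathbf e_3\sin u,\qquad \mathbf q=\mathbf e_3\,\partial_+u\tag{3}$$
reduces it to $u_{tt}-u_{xx}+\sin u=0$.

Left and right multiplications by an imaginary quaternion are skew-symmetric. Hence $\partial_+|N|^2=0$, and the constraint $|N|=1$ is preserved. Applying $\partial_-$ to the second equation (1) and using skew-symmetry again, we get
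$$\partial_+\tfrac12|\partial_-N|^2=-\langle\partial_-N,\mathbf nN\rangle=|\mathbf n|^2\partial_-n_0-n_0\,\mathbf n\cdot\partial_-\mathbf n=\partial_-n_0 .$$
Also $\partial_-\frac12|\mathbf q|^2=-\mathbf q\cdot\mathbf n=\partial_+n_0$. Thus
$$H=\int\Big(\tfrac14|\mathbf q|^2+\tfrac14|\partial_-N|^2+1-n_0\Big)dx$$
is conserved. Since $1-n_0=\frac12|N-1|^2$, it is positive for every state other than the vacuum $\mathbf q=0$, $N=1$. Under (3) it becomes the usual sine-Gordon energy.

Equations (1) form a semilinear symmetric hyperbolic system. They are therefore locally well-posed in $H^1$, and a solution continues as long as it stays bounded. Integration along characteristics gives $|N|=1$ and $|\mathbf q(x,t)|\le\sup|\mathbf q(\cdot,0)|+|t|$. This proves (a).

### 3.2 The Lax pair

Let $L_Z$ and $R_Z$ denote left and right multiplication by a quaternion $Z$. For $X=x_0+\mathbf x$ put $S_cX=cx_0+\mathbf x$. On pairs $(X,Y)$ of quaternions define the real $8\times8$ matrices
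$$J(\mathbf q)=\frac14\begin{pmatrix}3L_{\mathbf q}+R_{\mathbf q}&0\\0&R_{\mathbf q}-L_{\mathbf q}\end{pmatrix},\qquad \Lambda=\begin{pmatrix}0&1\\S_{-3}&0\end{pmatrix},$$
$$W(N)=-\frac14\begin{pmatrix}0&L_NS_{-1}\\S_3L_{\bar N}&0\end{pmatrix}.$$
We claim that (1) is the compatibility condition of
$$\partial_+\Psi=U\Psi,\quad\partial_-\Psi=V\Psi,\qquad U=J(\mathbf q)+\lambda\Lambda,\quad V=\lambda^{-1}W(N).\tag{4}$$

The operator $R_{\mathbf q}-L_{\mathbf q}$ commutes with every $S_c$, and left multiplications commute with right ones. Therefore
$$[J(\mathbf q),W(N)]=W\big(\tfrac14(3\mathbf qN+N\mathbf q)\big).$$
From $L_{\mathbf n}X=-\mathbf n\cdot\mathbf x+x_0\mathbf n+\mathbf n\times\mathbf x$ we find
$$(S_3L_{\mathbf n}+L_{\mathbf n}S_3)X=-4\mathbf n\cdot\mathbf x+4x_0\mathbf n+2\mathbf n\times\mathbf x=(3L_{\mathbf n}+R_{\mathbf n})X,$$
$$(S_{-3}L_{\mathbf n}S_{-1}+S_3L_{\mathbf n})X=2\mathbf n\times\mathbf x=(L_{\mathbf n}-R_{\mathbf n})X.$$
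The terms with $n_0$ cancel in the next commutator, so these identities give
$$[\Lambda,W(N)]=-\tfrac14\,\mathrm{diag}\big(S_3L_{\bar N}-L_NS_3,\ S_{-3}L_NS_{-1}-S_3L_{\bar N}\big)=J(\mathbf n).$$
Consequently
$$\partial_-U-\partial_+V+[U,V]=J(\partial_-\mathbf q+\mathbf n)-\lambda^{-1}W\big(\partial_+N-\tfrac14(3\mathbf qN+N\mathbf q)\big).$$
The linear maps $J$ and $W$ are injective, and the claim follows.

### 3.3 Conservation laws

We use the standard formal diagonalization [11]. Complexify (4) with a scalar unit $i$ that commutes with the quaternions, and put $\alpha=i\sqrt3$. The matrix $\Lambda$ has the triple eigenvalues $\pm1$ and the simple eigenvalues $\pm\alpha$. Right and left eigenvectors for $\alpha$ are
$$v=(1,\alpha),\qquad \ell(X,Y)=\tfrac12(x_0+y_0/\alpha),\qquad \ell(v)=1.$$
Since $\Lambda-\alpha$ is invertible on $\ker\ell$, the equation
$$\lambda(\Lambda-\alpha)\Phi=\partial_+\Phi-J\Phi+\ell(J\Phi)\Phi\tag{5}$$
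has a unique formal solution $\Phi=v+\sum_{j\ge1}\lambda^{-j}\Phi_j$ with $\ell(\Phi_j)=0$. The $\Phi_j$ are polynomials in $\mathbf q,\partial_+\mathbf q,\dots$. Set
$$\rho=\alpha\lambda+\ell(J\Phi),\qquad\sigma=\ell(V\Phi),\qquad Z=(\partial_-+\sigma-V)\Phi .$$
Then $\ell(Z)=0$, and (5) says that $(\partial_++\rho-U)\Phi=0$. On solutions of (1) the compatibility condition gives
$$(\partial_++\rho-U)Z=(\partial_+\sigma-\partial_-\rho)\Phi .$$
Applying $\ell$, we get $\partial_+\sigma-\partial_-\rho=-\ell(JZ)$. If $Z\neq0$, the highest power of $\lambda$ in the displayed equation now shows that $\Lambda-\alpha$ annihilates the leading coefficient of $Z$. This is impossible in $\ker\ell$.

Hence $Z=0$. The coefficients of $\lambda^{-j}$ satisfy $\partial_-\rho_j=\partial_+\sigma_j$, which is a local conservation law with the density $\rho_j-\sigma_j$.

It remains to compute the symbols. Write $\Phi=(X,Y)$. Then $Jv=(\mathbf q,0)$ and $\ell(J\Phi)=-\frac12\mathbf q\cdot\mathbf x$. To first order in $\mathbf q$, equation (5) gives
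$$\mathbf x\pm\mathbf y=\big(\partial_++(\alpha\mp1)\lambda\big)^{-1}\mathbf q .$$
For odd $j$ the quadratic part of $\rho_j$ is therefore
$$C_j\,\mathbf q\cdot\partial_+^{\,j-1}\mathbf q,\qquad C_j=-\tfrac14\big[(\alpha-1)^{-j}+(\alpha+1)^{-j}\big]=-2^{-j-1}i^{-j}\cos\frac{\pi j}6 .$$
The constant $C_j$ is nonzero and imaginary for $j=1,5,7,11,13,\dots$

By rotational invariance, $\rho_j$ and $\sigma_j$ have no linear terms. On a linear wave, $\partial_+$ and $\partial_-$ act as multiplication by $\kappa=k+i\omega$ and by $-1/\kappa$. On two waves $\kappa,\kappa'$, the conservation law thus forces the bilinear part of $\sigma_j$ to be $-1/(\kappa\kappa')$ times that of $\rho_j$. Letting $\kappa'\to-\kappa$, we obtain the symbol
$$2C_j\,(1-\kappa^{-2})\,\kappa^{j-1}.$$
These functions are linearly independent for $j\equiv\pm1\pmod 6$. The imaginary parts of the densities give real conservation laws, and (b) is proved.

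## 4 Kink excitation spectrum in the integrable system

The static kink is (3) with $u=4\arctan e^x$. Write $s=1/\cosh x$ and $T=\tanh x$, so that
$$q_3=2s,\qquad n_0=1-2s^2,\qquad n_3=-2sT .$$
The linearized system splits into two parts. Perturbations preserving the form (3) obey the linearized SGE. They give the translational mode $s$ and the continuum $|\omega|\ge1$, and nothing else (see, e.g., [1]).

The transverse components $w=q_1+iq_2$ and $\nu=n_1+in_2$ obey
$$\partial_-w=-\nu,\qquad\partial_+\nu=(1-2s^2+isT)\,w+is\,\nu.\tag{6}$$
The generator of (6) in $L^2(\mathbb R,\mathbb C^2)$ is a relatively compact perturbation of the skew-adjoint vacuum generator. Its essential spectrum corresponds to real $\omega$ with $|\omega|\ge1$. The complement of these half-lines is connected, so the rest of the spectrum consists of isolated eigenvalues.

For $w=f(x)e^{i\omega t}$ we have $\nu=(f'-i\omega f)e^{i\omega t}$ and
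$$-f''+isf'+\big(1-2s^2+isT+\omega s\big)f=\omega^2f.\tag{7}$$
Let $p^2=1-\omega^2$ and $\zeta=\omega+ip$, so that $2ip=\zeta-\zeta^{-1}$. With $f=e^{px}h$, equation (7) becomes
$$-h''-2ph'+ish'+(\zeta s-2s^2+isT)h=0 .$$
For $h=h_0+h_1T+h_2s$ the left-hand side equals
$$(\zeta h_0+ih_1-h_2)\,s+(\zeta h_2-2h_0-2ph_1)\,s^2+(ih_0+\zeta h_1+2ph_2)\,sT .$$
All three coefficients vanish for
$$f=e^{px}\big[\,2\zeta^2-1+i\zeta(\zeta^2-2)\,T+\zeta(\zeta^2+1)\,s\,\big].\tag{8}$$
This solution is never identically zero, and
$$h(\pm\infty)=\zeta\,(\zeta\mp i)\,(1\mp2p).\tag{9}$$
For imaginary $p$, formula (8) describes waves that pass through the kink without reflection.

For any complex $\omega$ outside the continuum choose $\operatorname{Re}p>0$. Up to a factor, (8) is then the only solution that is square integrable at $-\infty$. It is square integrable at $+\infty$ exactly when $h(+\infty)=0$, that is, when $\zeta=i$ or $p=1/2$.

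The first case gives $\omega=0$ and $f\propto s$, the mode produced by rotating the kink. The second case gives the *internal modes*
$$f_+=\frac{\cosh(x/2-i\pi/12)}{\cosh x},\quad\omega=\frac{\sqrt3}2;\qquad\quad f_-=\frac{\sinh(x/2+i\pi/12)}{\cosh x},\quad\omega=-\frac{\sqrt3}2 .\tag{10}$$

The three eigenvalues of (6) are algebraically simple. Indeed, a generalized eigenfunction would be a nonzero multiple of $\partial_\omega f$ plus a multiple of $f$. But $\partial_\omega f$ grows at $+\infty$, because the zeros of $h(+\infty)$ are simple. This proves (c). All frequencies are real, so the kink is spectrally stable.

The modes (10) cannot be removed by a rotating frame. Such a frame multiplies $w$ and $\nu$ by $e^{i\omega_0t}$, and so shifts the three eigenfrequencies of (6) and the edges of its continuum by the same amount. At most one of the three can be zero.

## 5 Exact wobbling kinks

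The second harmonic $\sqrt3$ of the internal frequency lies in the continuum. In the $\varphi^4$-equation the analogous resonance damps the internal mode. We now show that the modes (10) continue to solutions that do not radiate at all.

Put
$$\mathbf q=\mathbf G/\tau,\qquad\mathbf n=-\partial_-\mathbf q,\qquad n_0=1+2\,\partial_+\partial_-\ln\tau.\tag{11}$$
With the Hirota operators $D_\pm=D_t\pm D_x$ [12], equations (2) follow from
$$(D_+D_-+1)\,\mathbf G\cdot\tau=\tfrac12\,\mathbf G\times\partial_-\mathbf G,\qquad2D_+^2\tau\cdot\tau=|\mathbf G|^2 .$$
Indeed, after division by $\tau^2$ these read
$$\partial_+\partial_-\mathbf q+n_0\mathbf q=\tfrac12\,\mathbf q\times\partial_-\mathbf q,\qquad 4\partial_+^2\ln\tau=|\mathbf q|^2 .$$
The first is the equation for $\mathbf n$, and $\partial_-$ of the second is the equation for $n_0$.

For constant $G_3=K$ and $g=G_1+iG_2$ the bilinear equations become
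$$(D_+D_-+1)\,g\cdot\tau=\tfrac i2K\,\partial_-g,\tag{12}$$
$$K(\partial_+\partial_-+1)\tau=\tfrac12\operatorname{Im}(\bar g\,\partial_-g),\qquad2D_+^2\tau\cdot\tau=K^2+|g|^2.\tag{13}$$

Let $\zeta=e^{i\theta}=\Omega+ip$ with $0<\theta<\pi/2$, and let real numbers $a,b,r$ satisfy
$$a^2-b^2=\frac{8\tan^2\theta\,\cos3\theta}{1+r^2},\qquad ab=\frac{8r\tan^2\theta\,\sin3\theta}{(1+r^2)^2}.\tag{14}$$
Define
$$A=a+irb,\qquad B=-ra+ib,\qquad E_\pm=\exp\big(i\Omega t\pm(px-i\theta/2)\big),$$
$$M=8p^2,\quad K=M\frac{1-r^2}{1+r^2},\quad\Delta=\frac{2Mr}{1+r^2},\quad\delta=\frac{\Delta}{8\Omega^2},\quad\mu=\frac{|A|^2+|B|^2}{M}.$$
We claim that a solution of (12) and (13) is
$$g=AE_++\bar AE_-+B\bar E_++\bar B\bar E_-,\qquad\tau=\cosh2px+\mu+\delta\cos2\Omega t.\tag{15}$$

**Equation (12).** Since $\Omega^2+p^2=1$, its left-hand side equals
$$-\tfrac12\big[M\,g(-x,t)+\Delta\,g(x,-t)\big].$$
We have $\partial_-E_\pm=i\zeta^{\pm1}E_\pm$, $E_\pm(-x,t)=\zeta^{\mp1}E_\mp$ and $E_\pm(x,-t)=\zeta^{\mp1}\bar E_\pm$. Hence (12) is equivalent to
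$$M\bar A+\Delta B=KA,\qquad M\bar B+\Delta A=-KB .$$
Both relations follow from $M-K=r\Delta$ and $\Delta=r(M+K)$.

**Equations (13).** Using $E_+E_-=e^{2i\Omega t}$ and $E_+\bar E_-=\bar\zeta$, we expand
$$\tfrac12\operatorname{Im}(\bar g\,\partial_-g)=\Omega(|A|^2-|B|^2)\cosh2px+\operatorname{Re}(A^2-B^2)-2p\operatorname{Im}(AB)\cos2\Omega t,$$
$$|g|^2=2M\mu\cosh2px+4\operatorname{Re}(AB)\cos2\Omega t+2\operatorname{Re}\big(\bar\zeta A^2+\zeta B^2+A\bar BE_+^2+\bar ABE_-^2\big),$$
$$2D_+^2\tau\cdot\tau=2M\mu\cosh2px-2\Delta\mu\cos2\Omega t+16(p^2-\Omega^2\delta^2)-8\delta\operatorname{Re}\big(\zeta^3E_+^2+\bar\zeta^3E_-^2\big).$$
Thus (13) reduces to
$$K\mu=\operatorname{Re}(A^2-B^2),\qquad\Delta\mu=-2\operatorname{Re}(AB),\tag{16}$$
$$K(1-4p^2)=\Omega(|A|^2-|B|^2),\quad K\delta(4\Omega^2-1)=2p\operatorname{Im}(AB),\quad A\bar B=-4\delta\zeta^3,\tag{17}$$
$$16(p^2-\Omega^2\delta^2)=K^2+2\operatorname{Re}(\bar\zeta A^2+\zeta B^2).\tag{18}$$
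The definitions of $A$ and $B$ give
$$|A|^2\pm|B|^2=(1\pm r^2)(a^2\pm b^2),\qquad\operatorname{Re}(A^2-B^2)=(1-r^2)(a^2+b^2),$$
$$AB=-r(a^2+b^2)+i(1-r^2)ab,\qquad A\bar B=-r(a^2-b^2)-i(1+r^2)ab .$$
So (16) holds identically. The relations (17) follow from (14), because $\cos3\theta=\Omega(1-4p^2)$ and $\sin3\theta=p(4\Omega^2-1)$. By (14) again,
$$2\operatorname{Re}(\bar\zeta A^2+\zeta B^2)=2\Omega(1+r^2)(a^2-b^2)+8prab=(16p^2-M^2)+(\Delta^2-16\Omega^2\delta^2).$$
Now (18) follows from $K^2+\Delta^2=M^2$, and the claim is proved.

The solution is smooth and exponentially localized, since $|\delta|=|AB|/4\le p^2\mu$ implies $\tau\ge\cosh2px$. The constraint $|N|=1$ holds because $\partial_+|N|^2=0$ and $N\to1$ as $|x|\to\infty$, uniformly in $t$.

**Bifurcation from the kink.** The right-hand sides of (14) vanish at $(\theta,r)=(\pi/6,0)$, and their Jacobian matrix there is $\mathrm{diag}(-8,\,8/3)$. For all small $\epsilon=\sqrt{a^2+b^2}$ the inverse function theorem gives analytic functions
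$$\theta=\frac\pi6-\frac{a^2-b^2}8+O(\epsilon^4),\qquad r=\frac38\,ab+O(\epsilon^4).$$
At $a=b=0$ we have $\tau=\cosh x$ and $\mathbf G=2\mathbf e_3$, which is the static kink. For small $\epsilon$, formulas (11) and (15) give
$$w=2a\,f_+e^{i\Omega t}+2ib\,f_-e^{-i\Omega t}+O(\epsilon^3),\qquad q_3=\frac2{\cosh x}+O(\epsilon^2),$$
$$\Omega=\frac{\sqrt3}2+\frac{a^2-b^2}{16}+O(\epsilon^4).$$
The errors are uniform in $t$ in every Sobolev norm in $x$. A rotation about $\mathbf e_3$ and a time shift give the two amplitudes arbitrary phases. This proves (d) and completes the proof of Theorem 1.

For $ab\ne0$ we have $\delta\ne0$, and the rotation-invariant field $n_0$ oscillates in time. The motion is then a true wobbling of the kink profile.

The argument for the hypothesis in [1] assumes that a localized oscillation with a frequency in the gap delocalizes when its amplitude tends to zero. This is the step that fails. For $r=1$ the solution (15) is the sine-Gordon breather, which does delocalize as $\theta\to0$. But the same family also degenerates into a static kink, and in that limit the oscillating part vanishes while its width stays finite.

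## 6 Internal modes of solitons in the Boussinesq and Sawada–Kotera equations

If a frequency gap is not required, there are scalar counterexamples. They come from known two-soliton formulas at a resonance of Miles type [13] with complex wave numbers, as does the modulated Kadomtsev–Petviashvili soliton of Zaitsev [14]. What we add here is their interpretation as internal modes.

Consider an equation obtained from $F(D_x,D_t)\tau\cdot\tau=0$ by the substitution $u\propto(\ln\tau)_{xx}$, where $F$ is a real even polynomial with $F(0,0)=0$. Put $z=x-ct$. The soliton is $\tau=1+e^{2az}$, where $a>0$ and $F(2a,-2ac)=0$. Suppose that, for some real $b$ and $\Omega\ne0$,
$$F(k,\,i\Omega-ck)=0,\qquad k=a+ib.\tag{19}$$
Then $\tau=1+e^{2az}+\varepsilon e^{kz+i\Omega t}$ is an exact solution for every $\varepsilon$. Indeed, the only further condition is $F(\bar k,-i\Omega-c\bar k)=0$, which is the complex conjugate of (19). Differentiating in $\varepsilon$ gives the internal mode
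$$e^{i\Omega t}\,\partial_z^2\,\frac{e^{ibz}}{\cosh az}.\tag{20}$$

**1. The Boussinesq equation**
$$u_{tt}-u_{xx}-6(u^2)_{xx}-u_{xxxx}=0$$
is integrable [15], although unstable to short waves. It is the example in [1] of an integrable equation with non-trivial soliton interaction, a class in which no internal mode was known to the authors.

Here $F=D_t^2-D_x^2-D_x^4$ and $c^2=1+4a^2$. The imaginary and real parts of (19) are
$$c\,\Omega=2b(a^2+b^2),\qquad\Omega^2=2bc\,\Omega+(3a^2-b^2)(a^2+b^2).$$
They are satisfied by
$$b=\frac{\sqrt3}2\,c,\qquad\Omega=\sqrt3\,(a^2+b^2)=\frac{\sqrt3}4\,(4c^2-1).$$
Take $c>1$. The real frequencies of the continuum are $c\xi\pm\xi\sqrt{1-\xi^2}$ with $|\xi|\le1$, and they do not exceed $3\sqrt3/4+(c-1)$. Our frequency equals $3\sqrt3/4+\sqrt3(c^2-1)$, which is larger. The case $c<-1$ follows by reflection. Thus *every Boussinesq soliton has an internal mode outside the continuous spectrum.*

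**2. The Sawada–Kotera equation** [16]
$$u_t+(u_{xxxx}+15uu_{xx}+15u^3)_x=0$$
is integrable, and its solitons collide elastically. Here $F=D_xD_t+D_x^6$ and $c=(2a)^4$. For $k=2ae^{i\pi/3}$, condition (19) gives
$$i\Omega=ck-k^5=i\sqrt3\,(2a)^5 .$$
Every soliton therefore has the mode (20), with a frequency embedded in the continuum. So elastic collisions do not exclude localized oscillatory modes either.

## 7 Non-integrability of the highly dispersive sine-Gordon equations

We return to the Kosevich–Kovalev equation [17] and its two regularized versions studied in [1]:
$$u_{tt}-u_{xx}+\sin u-\gamma u_x^2u_{xx}-\beta u_{xxxx}=0,\tag{21}$$
$$u_{tt}-u_{xx}+\sin u-\gamma u_x^2u_{xx}-\beta u_{ttxx}=0,\tag{22}$$
$$u_{tt}-u_{xx}+\sin u-\gamma u_x^2u_{tt}-\beta u_{ttxx}=0.\tag{23}$$
In [1] the hypothesis was applied to (22) for small $\gamma$ and to (23) for $\gamma<\beta/2$. For (23) with $\gamma=\beta/2$ or $\gamma=3\beta/2$ the kink has no internal mode, and integrability was left undecided. For (21) the evidence was the existence of a soliton complex or the failure of the standard multisoliton formula.

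**Theorem 2.** *Let $\beta>0$ and $\gamma\in\mathbb R$. For each of the equations (21)–(23), the symbols of all local conservation laws span a space of dimension at most seven. In particular, none of these equations is integrable in the sense of Section 2.*

The proof combines the resonance argument of [7] with Abel's elimination method for functional equations (see [18]).

### 7.1 The four-wave relation

The linear waves $e^{kx+i\omega t}$ correspond to the points $z=(k,\omega)$ of the complex curve $\Gamma=\{P=0\}$, where
$$P=1-\omega^2-k^2-\beta k^4\ \text{ for (21)},\qquad P=1-\omega^2-k^2+\beta k^2\omega^2\ \text{ for (22), (23)}.$$
Call $z_1,\dots,z_4\in\Gamma$ a *quartet* if $\sum z_l=0$ and all $P_\omega(z_l)\ne0$. Let $e_l$ be the corresponding waves.

Introduce commuting parameters $\varepsilon_l$ with $\varepsilon_l^2=0$, and let $\hat\varepsilon_l$ be the product of the three other than $\varepsilon_l$. On $\sum\varepsilon_le_l$ the cubic part of the equation equals $\sum\hat\varepsilon_lT_le_l^{-1}$, where
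$$T_4=-1+2\gamma k_1k_2k_3k_4\quad\text{for (21), (22)},$$
$$T_4=-1+2\gamma\,(k_1k_2\omega_3^2+k_1k_3\omega_2^2+k_2k_3\omega_1^2)\quad\text{for (23)}.$$
The other $T_l$ are obtained by permutation. The equations are odd in $u$, so
$$u=\sum_l\varepsilon_le_l+\sum_l\hat\varepsilon_l\,c_l\,t\,e_l^{-1},\qquad c_l=\frac{iT_l}{P_\omega(z_l)},$$
is an exact solution over the algebra generated by the $\varepsilon_l$.

Substitute this solution into the Taylor expansion of a conservation law. The coefficients of $\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4$ in the density and in the flux are independent of $x$. In the density this coefficient is $t\sum c_lR(z_l)$ plus a constant. Hence on every quartet
$$\sum_{l=1}^4c_l\,R(z_l)=0.\tag{24}$$

**Lemma.** *Let $k_1,\dots,k_4$ be holomorphic functions with pairwise independent differentials on a ball in $\mathbb C^2$. Let $c_1,\dots,c_4$ be holomorphic, with $c_1\not\equiv0$. Then the holomorphic germs $R_1$ that occur in relations $\sum c_lR_l(k_l)=0$ form a space of dimension at most seven.*

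*Proof.* Suppose that all such relations imply
$$\sum_{l\le m}\ \sum_{j\le d}c_{lj}\,R_l^{(j)}(k_l)=0,$$
where $m\ge2$, the $c_{lj}$ are fixed meromorphic functions, and not all $c_{1j}$ vanish. Choose a nonzero vector field $X$ with $Xk_m=0$. Then $Xk_1\ne0$.

The $d+2$ vectors $(X^ic_{m0},\dots,X^ic_{md})$, $0\le i\le d+1$, are linearly dependent over the meromorphic functions. So some nonzero operator $Q=\sum_{i\le d+1}b_iX^i$ annihilates every $c_{mj}$. Applying $Q$ to the relation removes $R_m$ and leaves derivatives of order at most $2d+1$. The leading coefficient of the terms with $R_1$ is multiplied by the leading coefficient of $Q$ and by a power of $Xk_1$, so it stays nonzero.

We start from $m=4$, $d=0$. Three steps give the orders $1$, $3$ and $7$, and leave only $R_1$. Restricted to a generic curve parametrized by $k_1$, the result is a nontrivial linear ordinary differential equation of order at most seven. ∎

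### 7.2 Choice of the quartet

Except for (22) and (23) with $\beta=1$, the curve $\Gamma$ is irreducible, because $\omega^2$ is not the square of a rational function of $k$. The polynomial $R$ is then determined on $\Gamma$ by its germ at any smooth point.

If the tangents to $\Gamma$ at the points of a quartet have pairwise distinct directions, the nearby quartets form a surface on which any two of the $k_l$ are coordinates. This follows from the implicit function theorem. By (24) and the Lemma, it suffices to find one such quartet with some $T_l\neq0$.

**1. Equation (21).** Let $k^2$ and $k'^2$ be the two roots of $\beta y^2+y=1-\omega^2$, and take the points $(\pm k,\omega)$, $(\pm k',-\omega)$. The squares of the slopes $d\omega/dk$ are $k^2$ and $k'^2$ multiplied by the common factor $(1+4\beta(1-\omega^2))/\omega^2$. Within each pair the slopes are opposite.

For $\omega\ne1$ close to $1$, one root is small and nonzero and the other is close to $-1/\beta$. The four slopes are then distinct, and $T_l=-1+2\gamma k^2k'^2$ is close to $-1$.

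**2. Equations (22) and (23) with $\beta\ne1$.** Put $\xi=k+\omega$, $\eta=k-\omega$ and $y=1+\beta k\omega$. The curve is described by
$$\beta\xi^2=y^2+\beta-1,\qquad\beta\eta^2=(y-2)^2+\beta-1,$$
and therefore
$$\Big(\frac{d\xi}{d\eta}\Big)^2=\frac{y^2}{\beta\xi^2}\Big(1+\frac{\beta-1}{(y-2)^2}\Big).\tag{25}$$
Since $\xi^2$ is even in $y$, the four points $(\xi,\pm\eta(y))$, $(-\xi,\pm\eta(-y))$ lie on $\Gamma$ and sum to zero. For $y$ near $1$ the values of (25) at $y$ and $-y$ are nonzero and different. So the four tangent directions are distinct.

At $y=1$, $\xi=1$ the points are, in the coordinates $(k,\omega)$,
$$(1,0),\quad(0,1),\quad(k',\omega'),\quad(\omega',k'),\qquad(k'-\omega')^2=1+8/\beta .$$
For (22) this gives $T_l=-1$. For (23) it gives $T_4=-1+2\gamma k'$ and $T_3=-1+2\gamma\omega'$, which cannot both vanish because $k'\neq\omega'$. Finally, $P_\omega$ has only finitely many zeros on $\Gamma$, and all four points move with $y$. Any $y\neq1$ sufficiently close to $1$ therefore gives the required quartet.

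**3. Equations (22) and (23) with $\beta=1$.** Now $P=(1-k^2)(1-\omega^2)$, and the branch carrying the symbols is the line $\omega=1$. Take
$$\omega_1=\omega_2=1,\qquad\omega_3=\omega_4=-1,\qquad k_3=k_1+2k_2,\qquad k_4=-2k_1-3k_2,$$
with small $k_1$ and $k_2$. The four differentials $dk_l$ are pairwise independent, $P_\omega\ne0$, and $T_1$ is close to $-1$. The Lemma applies directly.

This proves Theorem 2.

## 8 Conclusions

1. An internal mode is not a sufficient condition of non-integrability. The real relativistic system (1) has positive energy, a Lax pair and infinitely many conservation laws. Its kink has internal modes at the same relative position in the gap as the $\varphi^4$-kink. The Boussinesq and Sawada–Kotera equations give scalar counterexamples without a gap.

2. The internal modes of this kink continue to the exact wobbling kinks (15), although their second harmonic lies in the continuum. The stability proved here is spectral, as in [1]. Nonlinear stability of the kink and action–angle variables for (1) are not addressed.

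3. For all $\beta>0$ and all $\gamma$, the dispersive equations (21)–(23) have at most seven local conservation laws with independent symbols. This includes (23) with $\gamma=\beta/2$, whose kink is reflectionless and has no internal mode. Thus an internal mode is neither sufficient nor necessary for non-integrability.
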